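\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\od}{\operatorname{orbdiam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hd}[1]{\par\underline{\textbf{#1}}\ }

\title{Linear Bounds on the Orbital Diameter\\ of Groups of Diagonal Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a primitive group of simple diagonal type with socle $T^k$. The known upper bounds on the orbital diameter of $G$ that are linear in $k$ assume that $G$ induces $S_k$ on the simple factors. We remove this assumption. The orbital diameter is always at most $C_Tk$, and if $T$ is of Lie type of rank $r$ over a field of bounded size, then it is $kr$ up to a constant factor. Unless $T$ is a Suzuki or Ree group, it is at most an absolute constant times the logarithm of the degree. As a further consequence, every connected Cayley graph of $T^k$ has diameter at most $C_Tk$, where the previous bound was cubic in $k$.
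\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\Omega$. Each orbit of $G$ on the $2$-subsets of $\Omega$ is the edge set of a graph on $\Omega$, called an \textit{orbital graph}. These graphs are all connected exactly when $G$ is primitive \cite[Thm 3.2A]{DM}. In that case the largest of their diameters is the \textit{orbital diameter}, written $\od(G)$.

Liebeck, Macpherson and Tent \cite{LMT} used model theory to describe the families of primitive groups of bounded orbital diameter. Explicit estimates have since been found for groups with alternating socle \cite{Sh}, classical groups in standard actions \cite{MR}, affine groups \cite{MS}, and groups of simple diagonal type \cite{R,DLR}. This paper concerns the last of these classes.

We recall the construction. Let $T$ be a non-abelian finite simple group, let $k\ge2$, and let $\Omega$ be the set of right cosets of the diagonal subgroup $D$ in $T^k$. Thus $|\Omega|=|T|^{k-1}$. The normalizer of $T^k$ in $\operatorname{Sym}(\Omega)$ has the form $T^k.(\operatorname{Out}(T)\times S_k)$, and its primitive subgroups $G$ containing $T^k$ are the groups of \textit{simple diagonal type}. The image $P$ of $G$ in $S_k$ is the \textit{top group}. If $k\geq3$ then $P$ is primitive, and every primitive group of degree $k$ occurs \cite[Thm 4.5A]{DM}.

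\begin{definition}
The inverse conjugacy width $c_i(T)$ is the least $w$ such that, for every $t\in T\setminus1$, each element of $T$ is a product of at most $w$ conjugates of $t^{\pm1}$. Allowing conjugation by $\operatorname{Aut}(T)$ gives the number $c_A(T)$.
\end{definition}

Rekv\'enyi \cite[Thms 3.1, 6.1]{R} proved that every group of simple diagonal type satisfies
\begin{equation}\label{lower}
\od(G)\ge \tfrac12(k-1)c_A(T),
\end{equation}
and that $\od(T^k.S_k)\le24(k-1)c_i(T)^2$. Dona, Liebeck and Rekv\'enyi \cite[Prop. 7.1]{DLR} improved the upper bound and so determined $\od(T^k.S_k)$ up to a multiplicative constant: it has order $k\,c_i(T)$. These upper bounds rely on the top group being $S_k$. For an arbitrary top group, the best bound we are aware of is $4k^3c_i(T)$, which follows from a commutator argument of Babai and Seress \cite{BS} (see Lemma \ref{cubic}).

We now state our results. None of them places any restriction on the top group. Throughout, $C$ denotes an absolute constant, while $C_T$ and $C_q$ depend only on $T$ and on $q$ respectively. Their values may change from line to line, and logarithms are to base $2$. The rank of a group of Lie type is that of the underlying algebraic group.

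\begin{theorem*}[\ref{linear}]
Let $G$ be a primitive group of simple diagonal type with socle $T^k$.
\begin{enumerate}
\item We have $\od(G)\le C_Tk$.
\item If $T$ is of Lie type of rank $r$ over $\F_q$, then $$C^{-1}kr\le\od(G)\le C_qkr.$$
\end{enumerate}
\end{theorem*}

By \eqref{lower}, part 1 has the correct order in $k$ for every $G$. The next result is uniform in $T$.

\begin{theorem*}[\ref{uniform}]
Let $G$ be a primitive group of simple diagonal type with socle $T^k$, where $T$ is not a Suzuki or Ree group. Then
$$\od(G)\le C\log|\Omega|.$$
If moreover $T$ is of Lie type of rank $r$ over $\F_q$, and $h=\min\{k,q\}$, then
$$\od(G)\le Ckr\min\{h,\ r\log h\}.$$
\end{theorem*}

\textbf{Remark} The natural conjecture is that $\od(G)\le Ck\,c_i(T)$ for all groups of simple diagonal type. We have not been able to prove this in full. Theorem \ref{linear} proves it when $|T|$ is bounded, and when $T$ is of Lie type over a field of bounded size. Theorem \ref{uniform} misses it by a factor $\log n$ when $T=A_n$, and by a factor at most $r\log h$ when $T$ is of Lie type. For the Suzuki and Ree groups, our only bound that is uniform in $q$ is the cubic one.

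Our method also applies to Cayley graphs. Karimi \cite{Ka} conjectured a bound linear in $k$ for the diameter of the $k$th direct power of a fixed finite group. For powers of a non-abelian simple group, the best previous bound we know of is $O(k^3)$; see \cite{Do}.

\begin{theorem*}[\ref{powers}]
Let $T$ be a non-abelian finite simple group. Then $T^k$ has diameter at most $C_Tk$ with respect to every generating set.
\end{theorem*}

The proofs treat $T^k$ as a group of functions, and a path in an orbital graph as a word with constants that interpolates a given function. Interpolation by such words goes back to Maurer and Rhodes \cite{MaRh}, and quantitative versions appear in \cite{Ba,ST}. Those constructions nest commutators, which multiplies lengths. In Section 3 we use conjugation on an abelian subgroup instead, which only adds them. Section 4 deals with large fields, using continued fractions and a dimension argument based on the primitivity of $P$.

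\section{Preliminary Results}

\subsection{Simple groups}

The following was conjectured by Liebeck, Nikolov and Shalev, who proved it for subsets of bounded size \cite{LNS}. The case of bounded rank is in \cite{GPSS}.

\begin{theorem}[\cite{GLPS,Li}]\label{lns}
If $T$ is a non-abelian finite simple group and $A\subseteq T$ with $|A|\ge2$, then $T$ is a product of at most $C\log|T|/\log|A|$ conjugates of $A$.
\end{theorem}

\begin{theorem}[{\cite[Thm 4.1]{R}, \cite{LL}}]\label{width}
If $T$ is of Lie type of rank $r$, then $r-3\le c_A(T)\le c_i(T)\le Cr$.
\end{theorem}

We also use the fact that $\log|T|$ is $r^2\log q$ up to an absolute constant factor. For $a\in\F_q$ put
$$u(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad l(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.$$
The subgroups $u(\F_q)$ and $l(\F_q)$ are conjugate in $SL_2(q)$, and
\begin{equation}\label{ulul}
SL_2(q)=u(\F_q)\,l(\F_q)\,u(\F_q)\,l(\F_q).
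\end{equation}
If $q>5$, then every element of $SL_2(q)$ is a commutator \cite{Th}, and every element of $\F_q$ is a difference of two non-zero squares.

Let $T$ be of Lie type over $\F_q$ with $q\ge4$, and not a Suzuki or Ree group. We use \cite[Chapters 1--3]{GLS} for its structure. Write $T=O^{p'}(\mathbf G^F)$ with $\mathbf G$ adjoint. Fix an $F$-stable Borel subgroup $\mathbf B$ and an $F$-stable maximal torus of $\mathbf B$, and let $\alpha$ be the highest root. There is a homomorphism $SL_2(q)\to T$ with central kernel which maps $u(\F_q)$ onto the long root subgroup $U=\mathbf U_\alpha^F$, and $l(\F_q)$ onto $\mathbf U_{-\alpha}^F$. We use the same symbols for matrices and for their images in $T$.

\begin{lemma}\label{pairs}
For each $t\in T$ exactly one of the following holds.
\begin{enumerate}
\item $\langle U,U^t\rangle$ is nilpotent of class at most $2$.
\item There are $z\in\F_q^*$ and $y\in C_T(U)$ with $u(a)^t=l(az)^y$ for all $a\in\F_q$.
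\end{enumerate}
\end{lemma}
\begin{proof}
By the Bruhat decomposition $t=bny$, where $b\in\mathbf B^F$, the element $n\in\mathbf G^F$ normalizes the torus, and $y\in\mathbf B^F$ is unipotent. Then $y$ lies in $T$ and centralizes $U$. Conjugation by $bn$ is an isomorphism of algebraic groups from $\mathbf U_\alpha$ to a long root subgroup $\mathbf U_\gamma$, so it is linear in the root parameters. If $\gamma=-\alpha$ this gives 2. Otherwise the commutator relations give 1. The cases are exclusive because $PSL_2(q)$ is not nilpotent.
\end{proof}

\subsection{Words with constants}

Let $H$ be a finite group and $Y$ a set of size $k$. We regard $H^Y$ as the group of functions $Y\to H$, and identify $H$ with the constant functions. Given $S\subseteq H^Y$, the \textit{length} $\ell(g)$ of $g\in H^Y$ is the least $n$ such that
$$g=h_0s_1h_1\cdots s_nh_n\qquad(h_i\in H,\ s_i\in S\cup S^{-1}).$$
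Length is subadditive. It is unchanged by inversion and by multiplication by constants. For $Z\subseteq H^Y$ we write $\ell(Z)$ for the largest length of an element of $Z$. We say that $S$ \textit{separates points} if for all distinct $i,j\in Y$ some $s\in S$ has $s(i)\ne s(j)$.

When $H=T$, Theorem \ref{lns} shows that for every subgroup $A\neq1$,
\begin{equation}\label{prod}
\ell(T^Y)\le C\,\frac{\log|T|}{\log|A|}\,\ell(A^Y).
\end{equation}

\begin{lemma}\label{graph}
Let $\Gamma$ be an orbital graph of a group $G$ of simple diagonal type. Put $Y=\{1,\dots,k\}$ and $S=\{s\in T^Y: Ds\text{ is adjacent to }D\}$. Then $S$ separates points and $\operatorname{diam}(\Gamma)=\ell(T^Y)$. For each $\sigma\in P$ there is $\theta\in\operatorname{Aut}(T)$ such that permuting the coordinates by $\sigma$, and applying $\theta$ to each of them, preserves $\ell$.
\end{lemma}
\begin{proof}
We have $S=DSD=S^{-1}$, and the neighbours of $Dg$ are the cosets $Dsg$ with $s\in S$. So $\ell(g)$ is the distance from $D$ to $Dg$. As $\Gamma$ is connected, $S$ generates $T^Y$ and hence separates points. The stabilizer in $G$ of the vertex $D$ normalizes $D$ and $S$, and maps onto $P$. This gives the last assertion.
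\end{proof}

For comparison we include the standard cubic bound, which is essentially from \cite{BS}.

\begin{lemma}\label{cubic}
If $S\subseteq T^Y$ separates points, then $\ell(T^Y)\le4k^3c_i(T)$.
\end{lemma}
\begin{proof}
Fix $i\in Y$. For each $j\ne i$ there is an element of length $1$ that is trivial at $j$ but not at $i$. If $f$ and $f'$ are non-trivial at $i$, then so is $[f,f'^{\,t}]$ for some $t\in T$, and this commutator is trivial wherever $f$ or $f'$ is. Combining the $k-1$ elements along a balanced binary tree gives an element of length at most $4k^2$ with support $\{i\}$. Every element supported on $\{i\}$ is a product of at most $c_i(T)$ conjugates of it and its inverse.
\end{proof}

\section{Linear bounds for words with constants}

For $x\in H$ and $B\subseteq Y$, let $x_B$ be the function equal to $x$ on $B$ and to $1$ elsewhere. We say that $B$ \textit{separates} two points if it contains exactly one of them. The first lemma is the source of the linear growth. Its induction is modelled on the usual proof of the Sauer--Shelah lemma.

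\begin{lemma}\label{tree}
Let $A\le H$ be abelian, and let $x\in N_H(A)$ with $C_A(x)=1$. Let $\emptyset\ne R\subseteq Y$, and let $\mathcal B$ be a family of subsets of $Y$ such that any two points of $R$ are separated by a member of $\mathcal B$. Suppose that $\ell(x_B)\le L$ for all $B\in\mathcal B$. Then every function $a:R\to A$ extends to some $g\in A^Y$ with $\ell(g)\le2(|R|-1)L$.
\end{lemma}
\begin{proof}
Write $A$ additively. We use induction on $|\mathcal B|$, and prove in addition that $g$ may be chosen with $g(i)=g(j)$ whenever no member of $\mathcal B$ separates $i$ and $j$. If $\mathcal B$ is empty then $|R|=1$, and we take $g$ constant.

Otherwise choose $B\in\mathcal B$ and put $\mathcal B'=\mathcal B\setminus\{B\}$. The pairs in $R$ that are not separated by $\mathcal B'$ are separated by $B$, so they are disjoint. Write them as $\{i,i'\}$ with $i\in B$ and $i'\notin B$. Let $R_1$ be the set of these points $i$, and let $R_0=R\setminus R_1$. The inductive hypothesis for $\mathcal B'$ applies to $R_0$, so we may assume that $R_1\neq\emptyset$. It then applies to $R_1$ as well.

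The map $b\mapsto b^x-b$ is a bijection of $A$. So by induction there is $g_1\in A^Y$ with
$$g_1(i)^x-g_1(i)=a(i)-a(i')\qquad(i\in R_1).$$
Put $f=x_B^{-1}g_1x_B\in A^Y$. Since $g_1(i)=g_1(i')$, we have $f(i)-f(i')=a(i)-a(i')$. By induction again, there is $g_0\in A^Y$ equal to $a-f$ on $R_0$. Since $g_0(i)=g_0(i')$, the element $g=g_0+f$ agrees with $a$ on all of $R$. It has the additional property, and
$$\ell(g)\le2(|R_0|-1)L+2(|R_1|-1)L+2L=2(|R|-1)L.\qedhere$$
\end{proof}

To apply Lemma \ref{tree} we need short elements taking only two values. They come from the next lemma, in which $w(g)$ denotes the result of substituting $g$ for $\xi$.

\begin{lemma}\label{word}
Let $K$ be a finite quasisimple group, let $\bar K=K/Z(K)$, and let $a,b\in K$ with $b\ne1$. There is a word $w\in K*\langle\xi\rangle$ with the following property. If $g$ lies in a group containing $K$ and $|\langle K,g\rangle|<|\bar K|^2$, then $w(g)\in\{1,b\}$. If moreover $g\in K$, then $w(g)=b$ if and only if $g\in aZ(K)$.
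\end{lemma}
\begin{proof}
Put $E=K*\langle\xi\rangle$, and let $\mathcal N$ be the finite set of normal subgroups of $E$ of index less than $|\bar K|^2$. Let $N_0\in\mathcal N$ be the kernel of the map $E\to\bar K$ which is the natural map on $K$ and sends $\xi$ to $aZ(K)$. Let $M_1$ be the intersection of the members of $\mathcal N$ contained in $N_0$, and $M_2$ the intersection of the other members.

\hd{Claim} $K\le M_1M_2$.

Suppose not, and choose a normal subgroup $M\ge M_1M_2$ of $E$ that is maximal subject to $K\not\le M$. If $N$ and $N'$ are normal subgroups not contained in $M$, then
$$K=[K,K]\le[NM,N'M]\le(N\cap N')M,$$
so $N\cap N'\not\le M$. Hence $M$ contains some $N_1,N_2\in\mathcal N$ with $N_1\le N_0$ and $N_2\not\le N_0$. As $E/N_0$ is simple, $MN_0=E$. Also $K\cap M\le Z(K)$, so $|E:M|\ge|\bar K|$. Therefore
$$|E:N_1|\ge|E:M\cap N_0|=|E:M|\,|E:N_0|\ge|\bar K|^2.$$
This contradiction proves the Claim.

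Choose $w\in M_2\cap M_1b$. For $g$ as in the statement, the kernel $N_g$ of the substitution $\xi\mapsto g$ lies in $\mathcal N$. So $w(g)=b$ if $N_g\le N_0$, and $w(g)=1$ otherwise. If $g\in K$, then $N_g$ is the normal closure of $\xi g^{-1}$, and this lies in $N_0$ exactly when $g\in aZ(K)$.
\end{proof}

\begin{prop}\label{binary}
Suppose that $S\subseteq T^Y$ separates points, and let $i,j\in Y$ be distinct. Then there are $b\in T\setminus1$ and a set $B$ separating $i$ and $j$ such that $\ell(b_B)\le C_q$ if $T$ is of Lie type over $\F_q$, and $\ell(b_B)\le C$ otherwise. If $T$ is alternating, $b$ may be taken to be a $3$-cycle.
\end{prop}
\begin{proof}
Let $\mathcal C$ be a non-trivial conjugacy class of $T$, to be specified below. Choose $s\in S$ with $s(i)\ne s(j)$, and $c\in\mathcal C$ not commuting with $s(i)s(j)^{-1}$. Then $f=s^{-1}cs$ takes values in $\mathcal C$, has length at most $2$, and satisfies $f(i)\ne f(j)$. We shall find a quasisimple subgroup $K\le T$, of order at most $C_q$ or $C$ as appropriate, such that
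\begin{itemize}
\item $f(i)$ and $f(j)$ lie in $K$ and are distinct modulo $Z(K)$;
\item $|\langle K,g\rangle|<|K/Z(K)|^2$ for all $g\in\mathcal C$.
\end{itemize}
Given such a $K$, apply Lemma \ref{word} with $a=f(i)$ and any $b\in K\setminus1$. Then $w(f)=b_B$ with $i\in B$ and $j\notin B$. There are only finitely many triples $(K,a,b)$ with $K$ of a given order, so the length of $w(f)$ is bounded in terms of $|K|$.

\hd{Case 1} $T$ is sporadic, or is $A_n$ with $n\le10$, or is of Lie type of rank at most $200$. Take $K=T$, with $\mathcal C$ arbitrary.

\hd{Case 2} $T=A_n$ with $n>10$. Let $\mathcal C$ be the class of $3$-cycles, and let $K$ be the alternating group on ten points including those moved by $f(i)$ and $f(j)$. Then $|\langle K,g\rangle|\le|A_{13}|<|A_{10}|^2$.

\hd{Case 3} $T$ is classical of rank greater than $200$. Let $V$ be the natural module, regarding odd-dimensional orthogonal groups in characteristic $2$ as symplectic groups. Let $\mathcal C$ be a class of long root elements. We lift each $g\in\mathcal C$ to a unipotent element acting on $V$, so that $\dim[V,g]\le2$.

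Suppose that $T$ preserves a form. Choose a non-degenerate $100$-space $V_0$ containing $[V,f(i)]$ and $[V,f(j)]$. Let $K$ be $SU(V_0)$, $Sp(V_0)$ or $\Omega(V_0)$, acting trivially on $V_0^\perp$. This group embeds in $T$ and contains $f(i)$ and $f(j)$. The element $f(i)f(j)^{-1}\ne1$ fixes a non-zero vector of $V_0$, so it is not in $Z(K)$. For $g\in\mathcal C$, the space $V_0+[V,g]$ lies in a non-degenerate space $V_1$ of dimension at most $104$, and $\langle K,g\rangle$ acts trivially on $V_1^\perp$. By the order formulae, the isometry group of $V_1$ has order less than $|K/Z(K)|^2$.

For $T=PSL(V)$ the argument is the same, with $K=SL(V_0)$. In place of non-degenerate subspaces we use decompositions $V=V_0\oplus V_0'$ such that the elements concerned preserve $V_0$ and act trivially on $V_0'$.
\end{proof}

\begin{lemma}\label{amplify}
Suppose that any two points of $Y$ are separated by a set $B$ such that $\ell(b_B)\le L$ for some $b\in T\setminus1$. Then $\ell(T^Y)\le C_TkL$. If $T$ is of Lie type of rank $r$ and is not a Suzuki or Ree group, then $\ell(T^Y)\le CkrL$.
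\end{lemma}
\begin{proof}
For each of the given sets $B$ and every $x\in T$ we have $\ell(x_B)\le c_i(T)L$. So if $1\neq A\le T$ and $x$ are as in Lemma \ref{tree}, then \eqref{prod} gives
$$\ell(T^Y)\le C\,\frac{\log|T|}{\log|A|}\,k\,c_i(T)L.$$
By the Baer--Suzuki theorem, an involution $x\in T$ inverts some subgroup $A$ of odd prime order. This proves the first bound.

For the second, by Theorem \ref{width} it suffices to find $A$ and $x$ with $\log|T|\le C\log|A|$. If $r\le200$ and $q\le3$, then $|T|$ is bounded. If $r\le200$ and $q\ge4$, take $A=U$ and $x=\diag(\nu,\nu^{-1})$ with $\nu^2\ne1$. If $r>200$, then $T$ contains a central quotient of $SL_{2a}(q)$, where $a=\lfloor r/5\rfloor$. Using $a\times a$ blocks, take
$$A=\left\{\begin{pmatrix}I&*\\0&I\end{pmatrix}\right\},\qquad x=\begin{pmatrix}y&0\\0&I\end{pmatrix},$$
where $y\in SL_a(q)$ does not have $1$ as an eigenvalue. Here $|A|=q^{a^2}$.
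\end{proof}

\begin{theorem}\label{general}
Suppose that $S\subseteq T^Y$ separates points.
\begin{enumerate}
\item We have $\ell(T^Y)\le C_Tk$.
\item If $T$ is of Lie type of rank $r$ over $\F_q$, then $\ell(T^Y)\le C_qkr$.
\item If $T$ is alternating, then $\ell(T^Y)\le Ck\log|T|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts 1 and 2 follow from Proposition \ref{binary} and Lemma \ref{amplify}, since there are only finitely many Suzuki and Ree groups for each $q$. For part 3, let $A$ be the Klein four-subgroup of $A_4\le T$, and let $x\in A_4$ be a $3$-cycle. All $3$-cycles are conjugate in $T$, so Proposition \ref{binary} and Lemma \ref{tree} give $\ell(A^Y)\le Ck$. Now apply \eqref{prod}.
\end{proof}

\section{Groups of Lie Type over Large Fields}

In this section $q>41$, $\F=\F_q$ and $H=SL_2(q)$. If $\pi$ is a partition of $Y$ and $A$ is a group, then $A_\pi$ denotes the group of functions $Y\to A$ that are constant on each part of $\pi$.

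\subsection{Interpolation in $SL_2(q)$}

Let $E$ be the free product of two copies of the additive group $\F$. By a \textit{word of size $n$} we mean a product of $n$ elements of the two free factors. A word $w$ defines a function $z\mapsto w(z)$ from $\F^*$ to $H$: we replace each $a$ in the first factor by $u(a)$, and each $b$ in the second factor by $l(bz)$. The next proof uses the classical connection, due to Stieltjes, between continued fractions and orthogonal polynomials.

\begin{lemma}\label{stieltjes}
Let $Z\subseteq\F^*$ have size $n$, where $4n<q-1$. Then every function $Z\to H$ is given by a word of size at most $Cn$.
\end{lemma}
\begin{proof}
We may assume that $n\geq1$. For $\omega\in(\F^*)^Z$ define bilinear forms on $\F[z]$ by
$$\langle f,g\rangle=\sum_{c\in Z}\omega_cf(c)g(c),\qquad\langle f,g\rangle'=\langle zf,g\rangle.$$
Call $\omega$ \textit{regular} if, for $1\le j\le n$, both forms are non-degenerate on the polynomials of degree less than $j$.

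\hd{Claim 1} For every $\tau\in(\F^*)^Z$ there is $\omega$ such that $\omega$ and $\tau\omega$ are both regular.

By the Cauchy--Binet formula, the $j$th Gram determinant of the first form is
$$\sum_{I\subseteq Z,\ |I|=j}\operatorname{Van}(I)^2\prod_{c\in I}\omega_c,$$
where $\operatorname{Van}(I)\ne0$ is a Vandermonde determinant. This is a non-zero polynomial of degree at most $1$ in each $\omega_c$. The same holds for the second form, and with $\tau\omega$ in place of $\omega$. The product of these $4n$ polynomials has degree less than $q-1$ in each variable, so it is non-zero at some point of $(\F^*)^Z$. This proves Claim 1.

\hd{Claim 2} Let $e_1,e_2$ be the standard column vectors. There is $\nu\in(\F^*)^Z$ such that, for each regular $\omega$, some word $w_\omega$ of size $2n$ and some $\kappa_\omega\in\F^*$ satisfy
$$w_\omega(c)e_1=\kappa_\omega\nu_c\omega_c^{-1}e_2\qquad(c\in Z).$$

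For $0\le j\le n$, let $p_j$ be the unique monic polynomial of degree $j$ that is orthogonal, under the first form, to all polynomials of smaller degree. Define $\tilde p_j$ for $0\le j<n$ in the same way from the second form. By regularity, $\langle p_j,z^j\rangle$ and $\langle\tilde p_j,z^j\rangle'$ are non-zero for $j<n$.

The polynomial $z\tilde p_j-p_{j+1}$ has degree at most $j$ and is orthogonal, under the first form, to all polynomials of degree less than $j$. So it is a multiple of $p_j$, and pairing with $z^j$ shows that the multiple is non-zero. In the same way, using the second form, $p_j-\tilde p_j$ is a non-zero multiple of $\tilde p_{j-1}$. Thus
$$p_{j+1}=z\tilde p_j-\alpha_jp_j\quad(0\le j<n),\qquad \tilde p_j=p_j-\beta_j\tilde p_{j-1}\quad(1\le j<n),$$
with $\alpha_j,\beta_j\in\F^*$.

We have $l(z)e_1=(p_0,z\tilde p_0)^{\mathrm T}$. Suppose that the entries of a column vector are non-zero scalar multiples of $p_j$ and $z\tilde p_j$. By the first relation, a suitable $u(a)$ turns the first entry into a non-zero multiple of $p_{j+1}$. If $j+1<n$, then by the second relation a suitable $l(bz)$ next turns the second entry into a non-zero multiple of $z\tilde p_{j+1}$. We obtain a word $w_\omega$ of size $2n$ with
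$$w_\omega(z)e_1=(\gamma p_n,\ \delta z\tilde p_{n-1})^{\mathrm T},\qquad\gamma,\delta\in\F^*.$$
By uniqueness, $p_n=\prod_{c\in Z}(z-c)$, which vanishes on $Z$. The vector $(\omega_c\,c\,\tilde p_{n-1}(c))_{c\in Z}$ is orthogonal to $(f(c))_{c\in Z}$ whenever $\deg f<n-1$. The vectors with this property form a $1$-space, independent of $\omega$. Let $\nu$ span it. This gives the required formula, and $\kappa_\omega\nu_c\ne0$ because $w_\omega(c)$ is invertible. So Claim 2 holds.

Given $\tau$, choose $\omega$ as in Claim 1 and put $w=w_{\tau\omega}^{-1}w_\omega$. Then $w(c)e_1=\kappa\tau_ce_1$ for some $\kappa\in\F^*$ independent of $c$. Hence
$$w(c)\,u(\kappa^{-2})\,w(c)^{-1}=u(\tau_c^2)\qquad(c\in Z).$$
Every element of $\F$ is a difference of two non-zero squares, so every function $Z\to u(\F)$ is given by a word of size at most $Cn$. Conjugating by $w_\omega$ gives every function $Z\to l(\F)$. The lemma now follows from \eqref{ulul}.
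\end{proof}

\begin{lemma}\label{gamma3}
For any $Z\subseteq\F^*$, every function $g:Z\to H$ is given by a word of size at most $C|Z|$ lying in $[[E,E],E]$.
\end{lemma}
\begin{proof}
Split $Z$ as evenly as possible into ten sets $Z_0,\dots,Z_9$, some of which may be empty. Since $q>41$, Lemma \ref{stieltjes} applies to the union of any two of them. By symmetry it is enough to treat the case where $g$ is trivial outside $Z_0$. Every element of $H$ is a commutator, so on $Z_0$ we can write $g$ as a left-normed commutator $[g_1,\dots,g_9]$. Choose a word $w_i$ of size at most $C|Z|$ which equals $g_i$ on $Z_0$ and is trivial on $Z_i$. Then $[w_1,\dots,w_9]$ is the required word.
\end{proof}

\subsection{Long root subgroups}

Conjugation by $C_T(U)$ fixes $U$ pointwise. By Lemma \ref{pairs}, this allows us to work in a single copy of $SL_2(q)$, even though $\langle U,U^{s(i)}\rangle$ varies with $i$.

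\begin{prop}\label{root}
Let $T$ be of Lie type over $\F$, and not a Suzuki or Ree group. Suppose that $S\subseteq T^Y$ separates points, and let $i,j\in Y$ be distinct. Then there is a partition $\pi$ of $Y$ into $m\le\min\{k,q\}$ parts, with $i$ and $j$ in different parts, such that $\ell(U_\pi)\le Cm$.
\end{prop}
\begin{proof}
For $t\in T$ put $z(t)=0$ in case 1 of Lemma \ref{pairs}. In case 2, fix a choice of $z=z(t)$ and $y=y(t)$. Both cases occur, so $z:T\to\F$ is not constant.

Choose $s\in S$ with $s(i)\ne s(j)$. There are $d,d'\in T$ with $z(ds(i)d')\ne z(ds(j)d')$. Otherwise $z$ would be invariant under right multiplication by every conjugate of $s(i)^{-1}s(j)$, and these conjugates generate $T$. Put $f=dsd'$ and $\zeta=z\circ f$, and let $\pi$ be the partition of $Y$ into the level sets of $\zeta$.

Define a homomorphism $\psi:E\to T^Y$ by $a\mapsto u(a)$ on the first factor and $b\mapsto u(b)^f$ on the second. The length of $\psi(w)$ is at most twice the size of $w$. For $w\in[[E,E],E]$ and $x\in Y$, Lemma \ref{pairs} gives
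$$\psi(w)(x)=\begin{cases}w(\zeta(x))^{\,y(f(x))}&\text{if }\zeta(x)\ne0,\\1&\text{if }\zeta(x)=0.\end{cases}$$
Apply Lemma \ref{gamma3} to $Z=\zeta(Y)\setminus\{0\}$ and the functions $Z\to u(\F)$. Since $y(f(x))$ centralizes $U$, we find that every element of $U_\pi$ which is trivial on $\zeta^{-1}(0)$ has length at most $Cm$. Every element of $U_\pi$ is a constant times such an element.
\end{proof}

\subsection{Translates of a partition}

Proposition \ref{root} already gives two-valued elements of length at most $Cm$. However, the same length buys $m$ independent values. When the top group is primitive, we can use nearly all of this freedom.

\begin{prop}\label{translates}
Let $P$ be a primitive group on $Y$, and let $\pi$ be a partition of $Y$ into $m\ge2$ parts. Let $\lambda$ be the length function on $H^Y$ defined by the set $\bigcup_{\sigma\in P}H_{\pi^\sigma}$. Then
$$\lambda(H^Y)\le C\,\frac km\log m.$$
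\end{prop}
\begin{proof}
Put $M=\F^Y$, an algebra under pointwise operations, and write $M_\rho$ for the subalgebra of functions constant on the parts of a partition $\rho$. For $J\subseteq Y$, identify $\F^J$ with the functions vanishing outside $J$. For a subspace $V\le M$ put
$$\|V\|=\max_{v\in V}\lambda(u(v)).$$
Then $\|V+V'\|\le\|V\|+\|V'\|$ and $\|V^\sigma\|=\|V\|$ for $\sigma\in P$, and $\|M_\pi\|\le1$. An \textit{information set} of $V$ is a set $I\subseteq Y$ such that restriction to $I$ maps $V$ bijectively onto $\F^I$. Every subspace has one.

Let $Q$ be the group of non-zero squares in $\F$. A \textit{multiplier of cost $n$} is a product $\mu$ of $n$ functions $Y\to Q$, each constant on the parts of some translate $\pi^\sigma$. Conjugation by $\diag(\nu,\nu^{-1})$ multiplies the parameter of $u(a)$ by $\nu^{\pm2}$, so
$$\|\mu V\|\le\|V\|+2n.$$

For distinct $x,x'\in Y$, consider the probability that they lie in different parts of $\pi^\sigma$, where $\sigma\in P$ is uniformly random. It is positive by primitivity. Let $\beta$ be its minimum over all pairs, and put $t=\lfloor1/(2\beta)\rfloor+1$.

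\hd{Claim 1} There is a sum $V_1$ of $t$ spaces $M_{\pi^\sigma}$ with $\dim V_1\ge tm/4$.

The pairs attaining the minimum $\beta$ form a non-empty $P$-invariant graph on $Y$, which is connected by primitivity. Choose a set $\mathcal E$ of $m-1$ of its edges that form a spanning tree on the parts of $\pi$. Choose $\sigma_1,\dots,\sigma_t\in P$ independently and uniformly. For $e\in\mathcal E$, call $(i,e)$ \textit{good} if $e^{\sigma_i}$ lies within a part of $\pi^{\sigma_j}$ for every $j<i$. This has probability at least $1-(t-1)\beta\ge\frac12$. So for some choice of the $\sigma_i$ there are at least $t(m-1)/2\ge tm/4$ good pairs.

For fixed $i$, consider the functionals $v\mapsto v(x)-v(x')$, where $\{x,x'\}=e^{\sigma_i}$ and $(i,e)$ is good. They vanish on $M_{\pi^{\sigma_j}}$ for $j<i$. They are linearly independent on $M_{\pi^{\sigma_i}}$, because their edges form a forest on the parts. Hence the dimension of $V_1=\sum_iM_{\pi^{\sigma_i}}$ is at least the number of good pairs. This proves Claim 1.

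\hd{Claim 2} There are $n\ge1$ translates $\pi_1,\dots,\pi_n$ of $\pi$, whose common refinement has at least $9k/10$ singleton parts, and a subspace $V_2$ with $\|V_2\|\le2n$ and $\dim V_2\ge nm/480$.

We build a list of translates with common refinement $\rho$, together with a subspace $W\le M_\rho$. Initially the list is empty and $W=0$. Suppose that the set $N$ of points in non-singleton parts of $\rho$ has size greater than $k/10$, as it does initially. Let $I$ be an information set of $V_1$. By transitivity there is $\sigma\in P$ with $|I^\sigma\cap N|\ge tm/40$. For each $x\in I^\sigma\cap N$, choose $x'\ne x$ in the same part of $\rho$.

Form a random multiplier $\mu$ of cost $t$ as follows. Choose $t$ independent uniform translates of $\pi$, and give their parts independent uniform values in $Q$. For each $x$,
$$\Pr\big(\mu(x)\ne\mu(x')\big)\ge\big(1-(1-\beta)^t\big)\big(1-|Q|^{-1}\big)>\tfrac13,$$
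since $t\beta>\frac12$ and $|Q|\ge21$. So we can fix $\mu$ such that $\mu(x)\ne\mu(x')$ for all $x$ in a set $I'\subseteq I^\sigma\cap N$ of size at least $tm/120$.

If $v$ and $\mu v$ both lie in $M_\rho$, then $v$ vanishes on $I'$. Hence the linear map
$$V_1^\sigma\to(M/M_\rho)^2,\qquad v\mapsto(v+M_\rho,\ \mu v+M_\rho)$$
has rank at least $|I'|$. It follows that $V_1^\sigma+\mu V_1^\sigma$ has dimension at least $tm/240$ modulo $M_\rho$. Add this space to $W$, and add to the list the $2t$ translates defining $V_1^\sigma$ and $\mu$. Then $\dim W$ increases by at least $tm/240$, and $\|W\|$ by at most $4t$. The condition $W\le M_\rho$ holds for the new $\rho$. Since $\dim W\le k$, the process stops, and Claim 2 holds with $V_2=W$.

\hd{Claim 3} There is a subspace $V_3$ with $\dim V_3\ge4k/5$ and $\|V_3\|\le Ck/m$.

We use an uncrossing argument of the kind that gives the Harder--Narasimhan filtration. Let $\rho$ be the common refinement in Claim 2, let $A$ be the set of points in its singleton parts, and put $d=\dim V_2$. Let $\Delta$ be the group of all products $\mu_1\cdots\mu_n$, where $\mu_i:Y\to Q$ is constant on the parts of $\pi_i$. For $W\le M$ define
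$$\Phi(W)=\mathbb E\dim(W\cap\mu V_2^\sigma)-\frac dk\dim W,$$
where $\mu\in\Delta$ and $\sigma\in P$ are independent and uniform. Then $\Phi$ is $\Delta$-invariant, and
$$\Phi(W+W')+\Phi(W\cap W')\ge\Phi(W)+\Phi(W').$$
So a sum of maximizers of $\Phi$ is a maximizer, and the largest maximizer $W_0$ is $\Delta$-invariant.

The linear span of $\Delta$ is the algebra $M_\rho$, which contains the indicator function of each point of $A$. Let $A_0$ be the set of points of $A$ at which some element of $W_0$ is non-zero. Then $\F^{A_0}\le W_0$, so $|A_0|\le\dim W_0$. Let $I$ be an information set of $V_2$. The elements of $W_0\cap\mu V_2^\sigma$ vanish on $A\setminus A_0$ and are determined by their values on $I^\sigma$. Therefore
$$\mathbb E\dim(W_0\cap\mu V_2^\sigma)\le\mathbb E\,|I^\sigma\setminus(A\setminus A_0)|=\frac dk\big(k-|A|+|A_0|\big)\le\frac d{10}+\frac dk\dim W_0.$$
Thus $\Phi(W)\le d/10$ for every $W$.

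If $\dim W<4k/5$, it follows that $\dim(W\cap\mu V_2^\sigma)\le9d/10$ for some $\mu$ and $\sigma$. Adding $\mu V_2^\sigma$ to $W$ then increases $\dim W$ by at least $d/10$, and $\|W\|$ by at most $4n$. Starting from $W=0$, we reach dimension at least $4k/5$ in at most $9k/d$ steps. The resulting space $V_3$ has $\|V_3\|\le36nk/d\le Ck/m$. This proves Claim 3.

\hd{Claim 4} There is $J\subseteq Y$ with $|J|\ge3k/5$ and $\|\F^J\|\le Ck/m$.

Let $J_0$ be an information set of $V_3$. The space $V_3\cap\F^{J_0}$ has dimension at least $3k/5$. Let $J\subseteq J_0$ be an information set of it, and let $e$ be its element which equals $1$ on $J$. By \eqref{ulul}, every function $J_0\to H$ extends to some $g\in H^Y$ with $\lambda(g)\le4\|V_3\|$. Given $\nu:J\to\F^*$, choose $g$ equal to $\diag(\nu,\nu^{-1})$ on $J$ and trivial on $J_0\setminus J$. Then
$$g\,u(e)\,g^{-1}u(-e)$$
equals $u(\nu^2-1)$ on $J$ and is trivial elsewhere. Every element of $\F^J$ is a difference of two functions of the form $\nu^2-1$. So $\|\F^J\|\le20\|V_3\|$, proving Claim 4.

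By transitivity, any subset of $Y$ has at least half of its points in some translate of $J$. So there are $\lceil\log m\rceil$ translates of $J$ whose union has a complement $R$ of size at most $k/m$. Let $v\in M$. If $R\neq\emptyset$, apply Lemma \ref{tree} to the subgroup $u(\F)$, with $x=\diag(\nu,\nu^{-1})$ for some $\nu^2\ne1$, with $\mathcal B$ the set of parts of translates of $\pi$, and with $L=1$. This gives $v'\in M$ which agrees with $v$ on $R$ and has $\lambda(u(v'))\le2k/m$. If $R=\emptyset$, put $v'=0$. Now $v-v'$ lies in a sum of $\lceil\log m\rceil$ translates of $\F^J$. Hence $\|M\|\le C(k/m)\log m$, and the proposition follows from \eqref{ulul}.
\end{proof}

\section{Upper bounds on the orbital diameter}

Let $G$ be a primitive group of simple diagonal type with socle $T^k$. Fix an orbital graph of $G$, and let $S$ and $\ell$ be as in Lemma \ref{graph}. To bound the diameter of this graph we must bound $\ell(T^Y)$.

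\begin{theorem}\label{linear}
\begin{enumerate}
\item We have $\od(G)\le C_Tk$.
\item If $T$ is of Lie type of rank $r$ over $\F_q$, then $C^{-1}kr\le\od(G)\le C_qkr$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are parts 1 and 2 of Theorem \ref{general}. The lower bound follows from \eqref{lower}, since $c_A(T)\ge\max\{1,r-3\}$ by Theorem \ref{width}.
\end{proof}

\begin{theorem}\label{uniform}
Suppose that $T$ is not a Suzuki or Ree group. Then $\od(G)\le C\log|\Omega|$. If moreover $T$ is of Lie type of rank $r$ over $\F_q$, and $h=\min\{k,q\}$, then
$$\od(G)\le Ckr\min\{h,\ r\log h\}.$$
\end{theorem}
\begin{proof}
Note that $k\log|T|\le2\log|\Omega|$. For sporadic and alternating groups the result follows from Theorem \ref{general}. For groups of Lie type the second bound implies the first, since $r^2\log q\le C\log|T|$. If $q\le41$, the second bound follows from Theorem \ref{linear}. So assume that $q>41$.

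By Proposition \ref{root}, any two points of $Y$ are separated by a set $B$ with $\ell(u(1)_B)\le Ch$. Lemma \ref{amplify} then gives $\ell(T^Y)\le Ckrh$. This completes the proof when $k=2$, so assume that $k\ge3$. Then $P$ is primitive.

Let $\pi$ be a partition given by Proposition \ref{root}, with $m$ parts, where $2\le m\le h$. We claim that
$$\ell(U_{\pi^\sigma})\le Cm\qquad\text{for all }\sigma\in P.$$
By Lemma \ref{graph}, this holds with $U^\theta$ in place of $U$, for some $\theta\in\operatorname{Aut}(T)$ depending on $\sigma$. Unless $T$ is of type $B_2$, $G_2$ or $F_4$, the subgroup $U^\theta$ is conjugate to $U$ in $T$, and the claim follows. In the remaining types, $T$ is a product of boundedly many conjugates of $U^\theta$ by Theorem \ref{lns}, and the claim follows again.

By \eqref{ulul}, the homomorphism $SL_2(q)\to T$ maps every element of $SL_2(q)_{\pi^\sigma}$ to an element of length at most $Cm$. Proposition \ref{translates} now gives $\ell(U^Y)\le Ck\log m$. Finally, by \eqref{prod},
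$$\ell(T^Y)\le C\,\frac{\log|T|}{\log q}\,k\log m\le Ckr^2\log h.\qedhere$$
\end{proof}

\section{Direct powers of a simple group}

We finish by showing that, for fixed $T$, the constants in Theorem \ref{general} can be dispensed with. The resulting bound has the correct order, since the elements with exactly one non-trivial coordinate generate $T^k$ with diameter $k$.

\begin{theorem}\label{powers}
Let $T$ be a non-abelian finite simple group and let $S$ generate $T^k$. Then every element of $T^k$ is a product of at most $C_Tk$ elements of $S\cup S^{-1}$.
\end{theorem}
\begin{proof}
Let $Y=\{1,\dots,k\}$. In this proof, \textit{$S$-length} means ordinary word length, without constants.

\hd{Claim} Each $j\in Y$ lies in a set $B_j\subseteq Y$ with the following property. For every $R\subseteq B_j$, every function $R\to T$ extends to an element supported on $B_j$ of $S$-length at most $C_T|R|$.

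Choose at most $\log|T|$ elements of $S$ whose $j$th coordinates generate $T$. They define a homomorphism $\phi$ from a free group $E$ of rank at most $\log|T|$ to $T^Y$. Let $N_i$ be the kernel of its $i$th coordinate, and put $B_j=\{i:N_i=N_j\}$. If $i\notin B_j$ then $N_i\not\le N_j$, since $|E:N_i|\le|T|=|E:N_j|$. As $E/N_j$ is non-abelian and simple, the intersection $N$ of these subgroups $N_i$ is not contained in $N_j$. (If $B_j=Y$, take $N=E$.) So $D_j=\phi(N)$ is supported on $B_j$ and projects isomorphically onto each coordinate in $B_j$.

The number of homomorphisms $E\to T$ is bounded in terms of $T$, and hence so is $|\phi(E)|$. Thus the elements of $D_j$ have $S$-length at most $C_T$. After twisting the coordinates in $B_j$ by automorphisms of $T$, we may assume that $D_j$ consists of the constant functions on $B_j$.

The elements $s^{-1}ds$, with $s\in S$ and $d\in D_j$, are supported on $B_j$ and have $S$-length at most $C_T$. They separate the points of $B_j$, because $S$ does and $Z(T)=1$. Apply part 1 of Theorem \ref{general} to their restrictions to a non-empty set $R\subseteq B_j$. This expresses any function $R\to T$ as the restriction of a product of at most $C_T|R|$ of these elements and elements of $D_j$. The Claim follows.

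The sets $R_j=B_j\setminus(B_1\cup\dots\cup B_{j-1})$ are disjoint and cover $Y$. To produce a given element of $T^Y$, use the Claim to correct the values on $R_k,R_{k-1},\dots,R_1$ in turn. The correction on $R_j$ is supported on $B_j$, so it does not disturb $R_{j'}$ for any $j'>j$. The total $S$-length is at most $C_T\sum_j|R_j|=C_Tk$.
\end{proof}

\end{document}
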